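\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cocat}{\operatorname{cocat}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Wh}{\operatorname{Wh}_{\Q}}
\newcommand{\nil}{\operatorname{nil}}
\newcommand{\nilq}{\operatorname{nil}_{\Q}}

\begin{document}

\title{The Lemaire--Sigrist conjecture for closed manifolds\\ and the nilpotency of mapping spaces}
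\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that rational cone length and rational Lusternik--Schnirelmann category agree on simply connected Poincar\'e duality complexes. Thus the Lemaire--Sigrist conjecture, false in general, holds for simply connected closed manifolds and for elliptic spaces. The reason is that removing a point lowers the rational category by exactly one. We also show that the rational category of any simply connected finite complex $X$ is the largest Whitehead length of a component of a pointed mapping space $\map^*(X,Y)$. For a manifold it is therefore the optimal nilpotency order of the $L_\infty$ models of these components. The dual statement, for the cocategory of $Y$, fails by an arbitrarily large amount.\footnote{2020 Mathematics Subject Classification: 55P62, 55M30, 54C35. Key words and phrases: cone length, LS category, Poincar\'e duality, mapping space, $L_\infty$ model.}
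\end{abstract}

\section{Introduction}

Throughout, coefficients are rational, $X$ is a simply connected finite CW-complex and $Y$ is a simply connected rational space of finite type. For a based map $f\colon X\to Y$ we write $\map_f(X,Y)$ and $\map^*_f(X,Y)$ for its components in the spaces of free and pointed maps. Category and cone length are normalized so as to vanish on a point.

\medskip

Buijs, F\'elix and Murillo \cite{BFM} model $\map_f^*(X,Y)$ by a twisted $L_\infty$ structure on $B^+\otimes L$. Here $B$ is a commutative differential graded algebra (CDGA) modeling $X$, and $L$ is an $L_\infty$ model of $Y$. They use it to bound, in terms of the target, the nilpotency order of the model and the rational Whitehead length $\Wh$ of the mapping space. The same model gives a bound in terms of the source: if $(B^+)^{n+1}=0$, then all brackets with more than $n$ entries vanish. By a theorem of Cornea \cite{Co1,Co2}, the least such $n$ over all models of $X$ is the \emph{rational cone length} $\cl_0X$, the number of stages needed to build $X$ rationally by attaching cells. The resulting inequality $\Wh\map_f^*(X,Y)\le\cl_0X$ is due to Lupton and Smith \cite{LS}.

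\medskip

Cone length is hard to determine, since it is a minimum over all models. It compares with the rational LS category and with the Toomer invariant, which is read from the minimal model by linear algebra, as follows:
$$
e_0X\le\cat_0X\le\cl_0X\le\cat_0X+1.
$$
In 1981 Lemaire and Sigrist \cite{LeSi} conjectured that $\cl_0=\cat_0$. F\'elix and Thomas \cite{FT} proved this in category two. Dupont \cite{Du} found a counterexample in category three, and Parent and Tanr\'e \cite{PT} have recently given one in every category greater than two. For Poincar\'e duality complexes, $e_0=\cat_0$ by the theorems of Hess \cite{He} and of F\'elix, Halperin and Lemaire \cite{FHL}. To our knowledge the conjecture had remained undecided for this class. Our main result settles it.

\medskip

By a \emph{Poincar\'e duality complex} we mean a simply connected finite complex $M$ whose rational cohomology satisfies Poincar\'e duality in some formal dimension $N\ge2$.

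\begin{theorem}\label{main}
For every Poincar\'e duality complex $M$,
$$\cl_0M=\cat_0M=e_0M.$$
In particular, the Lemaire--Sigrist conjecture holds for simply connected closed manifolds and for simply connected elliptic spaces.
\end{theorem}

Write $M\simeq_\Q M^\circ\cup e^N$, with $M^\circ$ simply connected and $H^{\ge N}(M^\circ)=0$. For a closed manifold, $M^\circ$ is the complement of a point. Theorem \ref{main} is proved together with:

\begin{theorem}\label{puncture}
For every Poincar\'e duality complex $M$,
$$\cat_0M^\circ=\cat_0M-1.$$
\end{theorem}

This is a rational phenomenon. Integrally, deleting a point from a manifold does not raise its category \cite{Ri}, but it may fail to lower it \cite{LSV}. Nor can $\cat_0$ be replaced by $\cl_0$: in Example \ref{example}, the space $M^\circ$ is itself a counterexample to the Lemaire--Sigrist conjecture.

The proof is short. It modifies the duality argument of \cite{FHL} by pairing a model of $M^\circ$ with the augmentation ideal of a model of $M$, which saves one unit of word length. The theorems of Hess and Cornea then turn this saving into a cone decomposition.

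\medskip

Returning to mapping spaces, we determine the best bound on the Whitehead length for an arbitrary source. It is a rational converse to G.~W.~Whitehead's nilpotency theorem \cite{Wh}, and it needs components other than the trivial one.

\begin{theorem}\label{whitehead}
For every $X$,
$$\cat_0X=\max_{Y,f}\ \Wh\map_f^*(X,Y).$$
The maximum is attained at a space $Y$ with finite dimensional cohomology.
\end{theorem}

Let $\nilq Z$ be the least nilpotency order of an $L_\infty$ model of $Z$. Combining these results gives:

\begin{corollary}\label{models}
If $M$ is a Poincar\'e duality complex, every component of every $\map^*(M,Y)$ has an $L_\infty$ model of nilpotency order at most $e_0M$. Moreover,
$$\max_{Y,f}\ \nilq\map^*_f(M,Y)=\max_{Y,f}\ \Wh\map^*_f(M,Y)=e_0M.$$
\end{corollary}

For a general source the first maximum lies between $\cat_0X$ and $\cl_0X$, and we do not determine it when these differ.

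\medskip

Eckmann--Hilton duality suggests that, with the target fixed, the largest Whitehead length should be Ganea's cocategory of $Y$. This is not so.

\begin{theorem}\label{dual}
For each $r\ge1$ there is a space $Y_r$, with finite dimensional homotopy, such that $\cocat_0Y_r>r$ and
$$\max\{\Wh\map_f(X,Y_r),\ \Wh\map^*_f(X,Y_r)\}\le3$$
for all $X$ and all $f\colon X\to Y_r$.
\end{theorem}

\section{Category, cone length and $L_\infty$ models}

We follow \cite{FHT} for Sullivan models, Lie models and semifree modules. All CDGA models are non-negatively graded and equal to $\Q$ in degree $0$. We write $\nil\Gamma\le n$ when $(\Gamma^+)^{n+1}=0$. The derived category of differential $\Gamma$-modules is denoted by $D(\Gamma)$, and graded duals by $(-)^\sharp$.

\begin{definition}
Let $Z$ be simply connected. Then $\cat_0Z$ is the LS category of its rationalization. The integer $\cl_0Z$ is the least $n$ for which $Z$ has the rational homotopy type of a simply connected space obtained from a point by attaching, $n$ times in succession, a cone on a wedge of spheres. If $Z$ has finite type and minimal model $\Lambda V$, then $e_0Z$ is the least $n$ for which $\Lambda V\to\Lambda V/\Lambda^{>n}V$ is injective in cohomology.
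\end{definition}

We rely on the following results, an account of which is in \cite[\S\S27--29]{FHT}.

\begin{theorem}\label{known}
Let $Z$ be simply connected of finite type, with minimal model $\Lambda V$, and let $p_n\colon\Lambda V\to\Lambda V/\Lambda^{>n}V$ be the projection.
\begin{enumerate}
\item[(i)] {\em (F\'elix--Halperin \cite{FH})} $\cat_0Z\le n$ if and only if $p_n$ has a retraction in the homotopy category of CDGA's.
\item[(ii)] {\em (Hess \cite{He})} $\cat_0Z\le n$ if and only if $p_n$ has a retraction in $D(\Lambda V)$.
\item[(iii)] {\em (Cornea \cite{Co1,Co2})} $\cat_0Z\le n$ if and only if $\cl_0(Z\vee W)\le n$ for some simply connected wedge of spheres $W$.
\item[(iv)] {\em (Cornea \cite{Co1,Co2})} $\cl_0Z\le n$ if and only if $Z$ has a CDGA model $\Gamma$ with $\nil\Gamma\le n$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) will be used in the following forms.

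\begin{lemma}\label{criterion}
Let $B$ be a CDGA model of $X$ and let $B\to\Gamma$ be a CDGA morphism, with $\Gamma^0=\Q$ and $\nil\Gamma\le n$. If this morphism has a retraction in $D(B)$, then $\cat_0X\le n$.
\end{lemma}

\begin{proof}
Let $\Lambda V\to B$ be a minimal model. The composite $\Lambda V\to\Gamma$ has a retraction in $D(\Lambda V)$ and factors through $p_n$. Hence $p_n$ has a retraction too.
\end{proof}

\begin{lemma}\label{onecell}
For $N\ge2$ and any attaching map, $\cl_0(X\cup e^N)\le\cat_0X+1$.
\end{lemma}

\begin{proof}
Choose a wedge of spheres $W$ with $\cl_0(X\vee W)\le\cat_0X$. The space $X\cup e^N$ is the homotopy cofibre of the map $S^{N-1}\vee W\to X\vee W$ given by the attaching map and the identity of $W$.
\end{proof}

For a CDGA $\Gamma$ and $D\ge1$, choose a complement $C^D$ of the cocycles in $\Gamma^D$ and put
$$\tau_D\Gamma=\Gamma/(C^D\oplus\Gamma^{>D}).$$
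This CDGA has the cohomology of $\Gamma$ in degrees at most $D$, and it is zero in higher degrees.

\begin{lemma}\label{truncation}
Let $i\colon K\to Z$ be a map of simply connected spaces of finite type such that $H^{\le D}(i)$ is an isomorphism and $H^{>D}(K)=0$. If $\Gamma$ is a model of $Z$, then $\tau_D\Gamma$ is a model of $K$. In particular $\cl_0K\le\cl_0Z$.
\end{lemma}

\begin{proof}
Let $\Lambda V\to\Gamma$ be a minimal model. The map $i$ has a relative Sullivan model $\Lambda V\to\Lambda V\otimes\Lambda U$ with $U=U^{\ge D}$. Since $dU$ lies in degrees greater than $D$, sending $U$ to zero extends $\Lambda V\to\tau_D\Gamma$ to a CDGA morphism $\Lambda V\otimes\Lambda U\to\tau_D\Gamma$. In degrees at most $D$, $H(\Lambda V)$ maps isomorphically to the cohomology of both sides. In higher degrees both cohomologies vanish. The last assertion follows from Theorem \ref{known}(iv).
\end{proof}

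A simply connected space of finite type is rationally a CW-complex of finite type with no $1$-cells and with zero cellular differential \cite[\S9]{FHT}. We call such a complex \emph{minimal}. Lemma \ref{truncation} applies to its skeleta, and $M^\circ$ may be taken to be the $(N-1)$-skeleton of a minimal complex for $M$.

\begin{lemma}\label{finite}
If $\cl_0X\le n$, then $X$ has a finite dimensional model $B$ with $B^1=0$ and $\nil B\le n$.
\end{lemma}

\begin{proof}
Take a model $\Gamma$ with $\nil\Gamma\le n$. If $C$ is a complement of $d\Gamma^1$ in $\Gamma^2$, then $\Q\oplus C\oplus\Gamma^{\ge3}$ is a quasi-isomorphic sub CDGA. So we may assume $\Gamma^1=0$.

Let $\Gamma(2)$ be the image of a minimal model of $\Gamma$. It has finite type, and $H(\Gamma(2))\to H(\Gamma)$ is onto, and injective in degrees at most $2$. Given $\Gamma(j)$, choose $y_1,\dots,y_s\in\Gamma^j$ whose differentials lie in $\Gamma(j)$ and represent a basis of the kernel of $H^{j+1}(\Gamma(j))\to H^{j+1}(\Gamma)$. Let $\Gamma(j+1)$ be generated by $\Gamma(j)$ and the $y_i$. This changes nothing in degrees less than $j$ or in degree $j+1$, and it adds no cocycle in degree $j$. Thus $\bigcup_j\Gamma(j)$ is a quasi-isomorphic sub CDGA of finite type. Apply $\tau_D$ to it, with $D$ large.
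\end{proof}

We turn to mapping spaces. An $L_\infty$ algebra has \emph{nilpotency order} at most $n$ if every composite of its brackets with more than $n$ entries is zero. For a nilpotent space $Z$ of finite type, $\nilq Z$ is the minimum of this order over all $L_\infty$ models of $Z$. The Whitehead length $\Wh Z$ is the nilpotency class of the rational homotopy Lie algebra of $Z$, which is the homology of any such model. Hence
$$\Wh Z\le\nilq Z,$$
as in \cite[Prop.~4.2]{BFM}. We include the degree $0$ part of this Lie algebra. All statements remain true without it, since our non-zero brackets are formed in positive degrees.

Let $B$ be a finite dimensional model of $X$, and let $L=L_{\ge1}$ be a finite type differential graded Lie algebra (DGL) modeling $Y$. Grade $B\otimes L=\Hom(B^\sharp,L)$ by placing $B^p\otimes L_q$ in degree $q-p$. Every map $f\colon X\to Y$ is represented by a Maurer--Cartan element $\phi\in(B^+\otimes L)_{-1}$, and every such element represents a map. Put $d_\phi=d+[\phi,-]$. We only need the following case of the model theorem.

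\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BFM}, \cite{BFM0}}]\label{bfm}
The non-negative truncations of $(B\otimes L,d_\phi)$ and $(B^+\otimes L,d_\phi)$, formed by the elements of positive degree and the cycles of degree $0$, are models of $\map_f(X,Y)$ and $\map_f^*(X,Y)$ respectively.
\end{theorem}

\begin{corollary}\label{clbound}
$\nilq\map_f^*(X,Y)\le\cl_0X$.
\end{corollary}

\begin{proof}
Take $B$ as in Lemma \ref{finite}. A bracket with $k$ entries lies in $(B^+)^k\otimes L$.
\end{proof}

\section{The cone length of Poincar\'e duality complexes}

The new ingredient in Theorems \ref{main} and \ref{puncture} is the following bound.

\begin{proposition}\label{key}
If $M$ is a Poincar\'e duality complex, then $\cat_0M^\circ\le e_0M-1$.
\end{proposition}

\begin{proof}
Let $A=\Lambda V$ be the minimal model of $M$, let $N$ be the formal dimension, and put $n=e_0M\ge1$. Let $\omega\in A^N$ be a cocycle representing a generator of $H^N(A)$. By the definition of $e_0$, we have $\omega\notin dA+\Lambda^{>n}V$. So there is a linear form $\lambda\colon A\to\Q$, zero outside degree $N$, with
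\begin{equation}\label{orientation}
\lambda(\omega)=1,\qquad \lambda(dA)=0,\qquad \lambda(\Lambda^{>n}V)=0.
\end{equation}
As $\lambda(\omega)\ne0$, the cocycles of $A^N$ have a complement contained in $\ker\lambda$. Use it to form $\widehat A=\tau_NA$. Then $A\to\widehat A$ is a quasi-isomorphism, and $\lambda$ factors through it.

Put $B=\tau_{N-1}A$. By Lemma \ref{truncation}, this is a model of $M^\circ$. The kernel $I$ of $A\to B$ lies in $A^{\ge N-1}$, while $A^+=A^{\ge2}$. Therefore $I\cdot A^+\subset A^{>N}$, and the augmentation ideal $\widehat A^+$ is a differential module over $B$.

Consider its shifted dual $P$, with $P^j=\Hom\bigl((\widehat A^+)^{N-j},\Q\bigr)$. It is a right differential $B$-module under
$$(\psi\cdot a)(b)=\psi(ab),\qquad (d\psi)(b)=-(-1)^{j}\psi(db),\qquad \psi\in P^j.$$
Define
$$\theta\colon B\longrightarrow P,\qquad \theta(a)(b)=\lambda(ab).$$
This map is $B$-linear, and it commutes with the differentials because $\lambda(dA)=0$.

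For $j<N$, the map $H^j(\theta)$ is the Poincar\'e duality isomorphism $H^j(M)\to H^{N-j}(M)^\sharp$. For $j\ge N$, both $B^j$ and $P^j$ vanish. Hence $\theta$ is a quasi-isomorphism.

Now let $a\in(B^+)^n$ and $b\in\widehat A^+$. The product $ab$ is represented by an element of $\Lambda^{\ge n+1}V$, so $\lambda(ab)=0$ by \eqref{orientation}. Thus $\theta$ factors, as a map of differential $B$-modules, as
$$B\longrightarrow B/(B^+)^n\longrightarrow P.$$
The composite is invertible in $D(B)$, so the first arrow has a retraction in $D(B)$. Since $\nil B/(B^+)^n\le n-1$, Lemma \ref{criterion} gives $\cat_0M^\circ\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{puncture}]
Lemma \ref{onecell} and Proposition \ref{key} give
$$e_0M\le\cat_0M\le\cl_0M\le\cat_0M^\circ+1\le e_0M,$$
so all these integers coincide. A simply connected elliptic space has the rational homotopy type of a point or of a Poincar\'e duality complex, by Halperin \cite{Ha}.
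\end{proof}

On manifolds, cone length therefore inherits the formal properties of the other two invariants.

\begin{corollary}
Let $M$ and $M'$ be simply connected closed manifolds.
\begin{enumerate}
\item[(i)] $\cl_0(M\times M')=\cl_0M+\cl_0M'$.
\item[(ii)] If there is a map $M\to M'$ of non-zero degree, then $\cl_0M\ge\cl_0M'$.
\item[(iii)] If $\dim M=\dim M'\ge2$, then $\cl_0(M\# M')=\max\{\cl_0M,\cl_0M'\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) holds for $\cat_0$ by \cite{FHL}. A map of non-zero degree is injective in cohomology, and its model preserves the word length filtration, so (ii) holds for $e_0$. For (iii), apply Theorem \ref{puncture} to $(M\#M')^\circ\simeq M^\circ\vee M'^\circ$. In each case Theorem \ref{main} concludes.
\end{proof}

The last cone in Lemma \ref{onecell} attaches the top cell and, at the same time, kills an auxiliary wedge of spheres. The next example shows that these two steps cannot always be separated.

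\begin{example}\label{example}
Let $K$ be a simply connected finite complex with $\cat_0K=c$ and $\cl_0K=c+1$, such as Dupont's \cite{Du}. Let $A=\Lambda V$ be its minimal model and let $B=\tau_DA$, with $D\ge\dim K$. For $N>2D+1$, let $E$ be the module $B^\sharp$ shifted so that its top degree is $N$. The square zero extension $B\ltimes E$ satisfies Poincar\'e duality, so it models a Poincar\'e duality complex $M$.

Let $\widetilde E$ be a minimal $A$-semifree resolution of $E$ and put $\Gamma=A/\Lambda^{>c}V$. Then $A\ltimes\widetilde E$ is a model of $M$. The morphism
$$A\ltimes\widetilde E\longrightarrow\Gamma\ltimes(\Gamma\otimes_A\widetilde E)$$
is the derived base change of $A\to\Gamma$, so it has a retraction in $D(A\ltimes\widetilde E)$. Its target satisfies $\nil\le c+1$. By Lemma \ref{criterion} and Theorem \ref{main}, $\cl_0M=\cat_0M\le c+1$.

On the other hand, $K$ is rationally the $D$-skeleton of $M^\circ$. So Lemma \ref{truncation} gives $c+1\le\cl_0M^\circ\le\cl_0M$. Hence
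$$\cl_0M^\circ=\cl_0M=\cat_0M=c+1,\qquad \cat_0M^\circ=c.$$
In particular, no shortest cone decomposition of $M$ consists of a decomposition of $M^\circ$ followed by the top cell.
\end{example}

\section{Optimal nilpotency bounds for mapping spaces}

We first express $\cat_0$ as a cup length with twisted coefficients. The idea goes back to the universal class of Schwarz and Berstein \cite{Sc,Be}. The following lemma can also be derived from the module joins of \cite{FGKV}; we give a direct proof.

\begin{lemma}\label{power}
Let $A=\Lambda V$ be the minimal model of $X$ and put $\m=A^+$. Let $\varepsilon\colon P\to\m\subset A$ be a semifree resolution of $\m$. If $\cat_0X\ge n\ge1$, then
$$\varepsilon^{\otimes n}\colon P\otimes_A\dots\otimes_AP\longrightarrow A$$
is not null homotopic as a map of $A$-modules.
\end{lemma}

\begin{proof}
We claim that each inclusion $\m^{j+1}\to\m^j$, $j\ge0$, induces zero on $\Tor^A(-,\Q)$. Let $(A\otimes\Lambda\bar V,d)$ be the acyclic closure of $A$, that is, the minimal model of the path fibration. Then $\Tor^A(\m^j,\Q)=H(\m^j\otimes\Lambda\bar V)$. We have $d=d_0+d'$, where $d_0$ is the derivation with $d_0\bar v=v$ and $d_0v=0$. The derivation $d'$ strictly raises both the word length in $V$ and the total word length in $V\oplus\bar V$.

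Let $z\in\m^{j+1}\otimes\Lambda\bar V$ be a cocycle. Its component of least total length is a $d_0$-cocycle. Since $d_0$ is acyclic in positive total length and raises the length in $V$ by exactly one, this component equals $d_0y$ for some $y\in\m^j\otimes\Lambda\bar V$ of the same total length. Then $z-dy$ is a cocycle of $\m^{j+1}\otimes\Lambda\bar V$ whose components have greater total length. Total length is bounded in each degree. Repeating the process shows that $z$ bounds in $\m^j\otimes\Lambda\bar V$, which proves the claim.

Consider the exact triangle
$$P\otimes_A\m^j\xrightarrow{\ \varepsilon\otimes1\ }\m^j\longrightarrow\Q\otimes^{\mathbf L}_A\m^j$$
in $D(A)$. The restriction of the second arrow to $\m^{j+1}$ factors through the map $\Q\otimes^{\mathbf L}_A\m^{j+1}\to\Q\otimes^{\mathbf L}_A\m^j$ of complexes of vector spaces, which is null homotopic by the claim. So $\m^{j+1}\to\m^j$ factors through $\varepsilon\otimes1$. By induction, $\m^n\to A$ factors through $\varepsilon^{\otimes n}$ in $D(A)$.

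If $\varepsilon^{\otimes n}$ were null homotopic, then $A\to A/\m^n$ would have a retraction in $D(A)$. Theorem \ref{known}(ii) would give $\cat_0X\le n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitehead}]
Put $n=\cat_0X$ and let $A=\Lambda V$ be the minimal model of $X$. If $n=0$, all the mapping spaces are contractible, so assume $n\ge1$. Fix $D\ge\dim X$.

\smallskip

\emph{The upper bound.} By Theorem \ref{known}(i), $X_\Q$ is a homotopy retract of the rational space modeled by $A/\Lambda^{>n}V$. Let $Z$ be the $D$-skeleton of a minimal complex for that space. For dimension reasons, $X_\Q$ is already a homotopy retract of $Z_\Q$. Lemma \ref{truncation} gives $\cl_0Z\le n$. Since $Y$ is rational, $\map_f^*(X,Y)$ is a homotopy retract of a component of $\map^*(Z,Y)$. That component has Whitehead length at most $n$ by Corollary \ref{clbound}.

\smallskip

\emph{A non-zero power.} Let $\rho\colon A\to B=\tau_DA$ be the projection, which is a quasi-isomorphism. In Lemma \ref{power} take $P=A\otimes U$ minimal, so that $U=U^{\ge2}$ has finite type and $dU\subset A^+\otimes U$. Then $P'=A\otimes U^{\le D}$ is a differential submodule.

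The map $\rho\,\varepsilon^{\otimes n}$ is not null homotopic, and neither is its restriction to $P'^{\otimes n}$. Indeed, the remaining generators of $P^{\otimes n}$ have degree greater than $D$, and $B^{>D}=0$. So a null homotopy on $P'^{\otimes n}$, extended by zero on these generators, would be a null homotopy on $P^{\otimes n}$.

Write $\Hom_A(P',B)=B\otimes W$, where $W=(U^{\le D})^\sharp$ is finite dimensional and lies in positive homological degrees. The differential of this module has the form $d_B+\alpha$, for a Maurer--Cartan element $\alpha\in B^+\otimes\End W$. The map $\rho\,\varepsilon$ is a cycle $x\in B^+\otimes W$ of degree $0$. We have just shown that
\begin{equation}\label{nonzero}
x^{\otimes n}\ \text{ is not a boundary in }\ (B\otimes W)^{\otimes_Bn}=B\otimes W^{\otimes n}.
\end{equation}
Raise the degrees of $W$ by $2$. Then $x$ has degree $2$, and \eqref{nonzero} still holds.

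\smallskip

\emph{The target.} Let $L_X$ be the Quillen construction on the coalgebra $B^\sharp$. It is a DGL model of $X$. It carries a universal Maurer--Cartan element $\phi\in B^+\otimes L_X$, through which DGL morphisms $L_X\to\mathfrak g$ correspond to Maurer--Cartan elements of $B^+\otimes\mathfrak g$. Hence $\alpha$ is the image of $\phi$ under a DGL morphism $L_X\to\End W$, where $W$ has zero differential.

Take $n$ copies $W_1,\dots,W_n$ of this $L_X$-module, and form the semidirect product with the free graded Lie algebra on them:
$$L=L_X\ltimes K,\qquad K=\mathbb L(W_1\oplus\dots\oplus W_n).$$
Let $Y$ be the rational space modeled by $L$. It fibres over $X_\Q$ with fibre a finite wedge of rational spheres, so its cohomology is finite dimensional. Let $f\colon X\to Y$ be represented by $\phi\in B^+\otimes L$.

The copies $x_i\in B^+\otimes W_i$ of $x$ are $d_\phi$-cycles of degree $2$. Consider the composite
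$$L\longrightarrow K\hookrightarrow T(W_1\oplus\dots\oplus W_n)\longrightarrow W_1\otimes\dots\otimes W_n,$$
whose outer maps are the projections. It is a map of differential $L_X$-modules, so it induces a chain map $(B^+\otimes L,d_\phi)\to B\otimes W^{\otimes n}$. This chain map sends
$$[x_1,[x_2,\dots,[x_{n-1},x_n]\dots]]$$
to $x^{\otimes n}$. By \eqref{nonzero}, the bracket is non-zero in homology. Theorem \ref{bfm} now gives $\Wh\map_f^*(X,Y)\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{models}]
By Theorem \ref{whitehead} and Corollary \ref{clbound},
$$\cat_0M=\max_{Y,f}\Wh\map_f^*(M,Y)\le\max_{Y,f}\nilq\map_f^*(M,Y)\le\cl_0M.$$
Both ends equal $e_0M$ by Theorem \ref{main}.
\end{proof}

It remains to treat the target. We use Ganea's inductive definition \cite{Ga}, within simply connected rational spaces of finite type.

\begin{definition}
Put $\cocat_0Y=0$ if $Y$ is contractible. Put $\cocat_0Y\le c+1$ if $Y$ is a homotopy retract of the homotopy fibre of a map $E\to Z$ between such spaces, with $\cocat_0E\le c$.
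\end{definition}

Let $S=\Q[t_1,\dots,t_r]$, with $|t_i|=2$ and zero differential. A \emph{ghost} is a morphism of $D(S)$ which is zero in cohomology. For a differential $S$-module $G$, write $\ell(G)\le c$ if every composite
$$G\to G_0\to G_1\to\dots\to G_c$$
in which the last $c$ arrows are ghosts is zero. Free modules with zero differential have $\ell\le1$. The invariant $\ell$ does not increase on retracts, and it is subadditive on exact triangles.

The next lemma is a simple case of the new intersection theorem for differential graded algebras \cite{ABIM}.

\begin{lemma}\label{ghost}
If $G$ is a semifree $S$-module of finite rank with $0<\dim H(G)<\infty$, then $\ell(G)>r$.
\end{lemma}

\begin{proof}
Define $K_0=S$ and $K_i=K_{i-1}[t_i^{-1}]/K_{i-1}$ for $1\le i\le r$. The localization maps are injective, so the connecting morphisms $K_i\to K_{i-1}[1]$ are ghosts. The module $G[t_i^{-1}]$ is acyclic and semifree over $S[t_i^{-1}]$, hence contractible. Therefore $\Hom_S(G,K_{i-1}[t_i^{-1}])$ is acyclic, and the composite $K_r\to S[r]$ induces a bijection on morphisms out of any shift of $G$. Finally, some shift of $G$ has a non-zero morphism to $S$. Otherwise $\Hom_S(G,S)$ would be contractible, and so would its dual $G$.
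\end{proof}

For a Sullivan algebra $\Lambda V$ and a CDGA morphism $g\colon\Lambda V\to S$, put
$$\Omega(g)=S\otimes_{\Lambda V}\Omega^1_{\Lambda V},$$
where $\Omega^1$ denotes the differential module of K\"ahler forms.

\begin{lemma}\label{cotangent}
If $\Lambda V$ is the minimal model of $Y$, then $\ell(\Omega(g))\le\cocat_0Y$ for every $g\colon\Lambda V\to S$.
\end{lemma}

\begin{proof}
We argue by induction, the contractible case being clear. Let $Y$ be a homotopy retract of the fibre $F$ of $E\to Z$, with $\cocat_0E\le c$. Let $A_E$ and $A_Z$ be the minimal models, and let $R$ be the acyclic closure of $A_Z$. Then $A_F=A_E\otimes_{A_Z}R$ is a Sullivan model of $F$.

There are morphisms $\iota\colon\Lambda V\to A_F$ and $\pi\colon A_F\to\Lambda V$ such that $\pi\iota$ is a quasi-isomorphism. By minimality $\pi\iota$ is an isomorphism, and we may assume that it is the identity. So $\Omega(g)$ is a retract of $\Omega(g\pi)$. The latter lies in an exact sequence
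$$0\to\Omega(g\pi|_{A_E})\to\Omega(g\pi)\to S\otimes_R\Omega^1_{R/A_Z}\to0.$$
The first term has $\ell\le c$ by induction. Since $H(R)=\Q$, the semifree $R$-module $\Omega^1_{R/A_Z}$ is homotopy equivalent to $R\otimes H(\Omega^1_{R/A_Z})$. So the third term has $\ell\le1$, and $\ell(\Omega(g))\le c+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Consider the finite dimensional commutative chain algebra
$$Q=\Lambda(\xi_i,\eta_{jk}),\qquad |\xi_i|=1,\quad|\eta_{jk}|=3,\quad\partial\xi_i=0,\quad\partial\eta_{jk}=\xi_j\xi_k,$$
where $1\le i\le r$ and $1\le j<k\le r$. Let $\mathfrak a$ be the abelian Lie algebra with basis $a_1,\dots,a_r$ in degree $1$. Regard the double suspension $s^2Q$ as an abelian DGL, on which $a_i$ acts as multiplication by $\xi_i$. Let $Y_r$ be the rational space modeled by $L=\mathfrak a\ltimes s^2Q$.

\smallskip

\emph{Whitehead lengths.} Let $B$ and $\phi$ be as in Theorem \ref{bfm}. For $z\in B\otimes L$, let $z_0$ be its component in $B\otimes\mathfrak a$, regarded as an element of the commutative algebra $B\otimes Q$ through $a_i\mapsto\xi_i$. On the abelian ideal $J=B\otimes s^2Q$, the operator $[z,-]$ is multiplication by $z_0$, and $d_\phi p=dp+\phi_0p$.

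Let $z,z',z'',z'''$ be $d_\phi$-cycles. Then $p=[z'',z''']$ is a cycle in $J$. The coefficients in $B$ of $z_0$ and $z_0'$ are cocycles, and each $\xi_j\xi_k$ is a boundary. So $z_0z_0'=dw$ for some $w\in B\otimes Q$. As $\phi_0$ has odd degree,
$$d_\phi(wp)=(dw)p+(-1)^{|w|}w\,d_\phi p=z_0z_0'p=[z,[z',[z'',z''']]].$$
Thus all brackets of length four vanish in $H(B\otimes L,d_\phi)$. If the four cycles lie in $B^+\otimes L$, then so does $wp$. This covers the pointed case.

\smallskip

\emph{Cocategory.} The cochain algebra of $L$ is the symmetric $S$-algebra on a semifree module $G$ of finite rank. Up to a shift and signs, $G$ is $S\otimes Q^\sharp$ with differential $\partial^\sharp+\sum_it_i\,\xi_i^\sharp$.

Filter $Q$ by the word length in the $\eta_{jk}$. This gives a finite filtration of $G$ whose quotients are finite sums of shifted Koszul complexes on $t_1,\dots,t_r$. Hence $H(G)$ is finite dimensional. It is non-zero because $H(Q)\ne0$.

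Replace $G$ by a homotopy equivalent minimal semifree module $S\otimes U$. Then $S\otimes\Lambda U$ is the minimal model of $Y_r$. For the projection $g\colon S\otimes\Lambda U\to S$ with $g(U)=0$, there is an isomorphism of differential modules
$$\Omega(g)\cong\Omega^1_S\oplus(S\otimes U).$$
Lemmas \ref{cotangent} and \ref{ghost} give $\cocat_0Y_r\ge\ell(\Omega(g))\ge\ell(G)>r$.
\end{proof}

\end{document}
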